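\documentclass{llncs}
\usepackage{amsmath,amssymb}
\let\oldendproof\endproof
\def\endproof{\qed\oldendproof}
\newcommand{\define}[1]{{\bfseries\itshape #1}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\sgn}{sgn}
\title{Three Arcs Are Necessary and Sufficient for\\ Planar Lombardi Drawings of Polynomial Area}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In a $k$-Lombardi drawing, each edge is a chain of at most $k$ circular arcs, and the edges leave each vertex at equal angles. Duncan {\it et al.} proved that all planar graphs have smooth planar $3$-Lombardi drawings, and asked for bounds on area and curvature. We construct such drawings in linear time, in optimal quadratic area and with curvature at most one, even when the angles are prescribed arbitrarily. We also show that three arcs are necessary: for some planar $3$-trees, every planar $2$-Lombardi drawing, smooth or not, needs area $2^{\Omega(\sqrt n)}$.
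\end{abstract}

\section{Introduction}

Lombardi drawings, named after the artist Mark Lombardi, were introduced by Duncan {\it et al.}~\cite{trees,lombardi} as a way to obtain the best possible angles at the vertices of a graph by letting its edges curve. A drawing has \define{perfect angular resolution} if, at each vertex of degree $d$, the tangents of consecutive edges make an angle of $2\pi/d$. It is a \define{Lombardi drawing} if, in addition, each edge is a single circular arc. Throughout this paper graphs are simple, line segments count as arcs, and lines count as circles.

\paragraph{Planar $k$-Lombardi Drawings.}
Some planar graphs cannot be drawn in this style without crossings~\cite{lombardi}. Duncan, Eppstein, Goodrich, Kobourov, and L\"offler~\cite{polyarc} therefore defined \define{$k$-Lombardi drawings}, which keep perfect angular resolution but allow up to $k$ arcs in each edge. Such a drawing is \define{smooth} if the direction of each edge varies continuously, and \define{pointed} otherwise. They proved that a planar graph can always be drawn without crossings using three arcs per edge with smooth joints, or two arcs per edge with pointed joints.

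\paragraph{Area and Curvature.}
Both constructions start from a circle packing, whose disks may be exponentially small, and bounds on area, resolution, and curvature were left as open problems in~\cite{polyarc}. We use two measures of resolution. The \define{clearance} of a drawing is the smallest distance between two vertices, between a vertex and a non-incident edge, or between two edges with no common endpoint. The \define{spread} is the ratio of the largest to the smallest distance between two vertices. Our upper bound holds with constant clearance, which is the more demanding requirement. Our lower bound for two arcs is on the spread, so it holds even if edges may come arbitrarily close together, curve arbitrarily sharply, and travel arbitrarily far from the vertices.

\paragraph{New Results.}
We determine how many arcs per edge are needed to combine planarity, perfect angular resolution, and polynomial area.
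\begin{enumerate}
\item We find planar $3$-trees with at most $n$ vertices whose planar $2$-Lombardi drawings, smooth or pointed, all have spread $2^{\Omega(\sqrt n)}$. More generally, maximum degree $\Delta\le\sqrt n$ can force spread $n^{\Omega(\Delta/\log\Delta)}$ (Theorem~\ref{thm:lower}).
\item We show that a planar $3$-Lombardi drawing of polynomial spread may need its third arc on $\Omega(n/\log n)$ edges (Corollary~\ref{cor:many}).
\item We show that every planar graph has a smooth planar $3$-Lombardi drawing in a $24n\times24n$ square, with integer vertex coordinates, clearance greater than four, and curvature at most one. The drawing can be found in linear time, and its area is optimal up to a constant factor. The embedding and the angles at the vertices may be prescribed arbitrarily (Theorem~\ref{thm:upper}).
\end{enumerate}

\paragraph{Other Related Work.}
One arc per edge suffices for ordered trees, in polynomial area~\cite{trees}, and for planar graphs of maximum degree three~\cite{soap}. Alam {\it et al.}~\cite{alam} and Kindermann {\it et al.}~\cite{knots} give smooth planar two-arc drawings with right angles for graphs of degree four. In the negative direction, some planar $3$-trees~\cite{polyarc} and some planar bipartite graphs~\cite{bipartite} have no planar Lombardi drawing. From those two proofs we borrow the use of M\"obius transformations and the device of adding vertices in order to control angles.

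Quadratic area has long been available when the angular resolution is only required to be $\Omega(1/d)$ at each vertex of degree $d$. Cheng {\it et al.}~\cite{cheng} achieve it with two arcs per edge, or with three smoothly joined arcs, and they also give an area lower bound for a class of one-arc drawings. Eppstein, Goodrich, and Illickan~\cite{bezier} achieve it with cubic B\'ezier curves of curvature $O(\sqrt n)$. Our results show that the three-arc theorem of Cheng {\it et al.} extends to perfect angular resolution, and that their two-arc theorem does not.

The idea of bending the ends of the edges of a straight-line drawing was suggested, without proof or bounds, in~\cite{polyarc}. We carry it out on Schnyder's drawings~\cite{schnyder}, using the arc--segment--arc curves familiar from the work of Dubins~\cite{dubins}. Straight-line grid drawings of constant clearance have been studied in their own right by Bekos {\it et al.}~\cite{bekos}.

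\section{Planar $2$-Lombardi Drawings}

In this section, we prove the lower bound. By splitting single arcs, we may regard every edge of a two-arc drawing as having exactly two arcs. Each arc is incident to one vertex, its \define{owner}, and we direct it away from that vertex.

The proof has two stages. Nested triangles either shrink geometrically or crowd into a thin annulus. In a thin annulus most vertices can own only one long arc, and a counting argument then finds a long, narrow triangle in which one vertex is unable to own any long arc. The neighbors of that vertex inside the triangle must therefore reach it by long, nearly parallel arcs of their own. In the second stage we show that these neighbors, whose rotations are now fixed, must converge geometrically to a point.

\subsection{Arcs in thin regions}

We begin with three elementary properties. We write $X$ and $Y$ for the coordinates, and call $Y$ the height.

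\begin{property}\label{prop:side}
Let $0<\beta<\pi/2$ and $c(\beta)=\frac{\beta}{4\pi}\sin\frac\beta2$. If an arc of length $\ell$ starts toward the left, at an angle of at least $\beta$ from the vertical line, then it contains a point at least $c(\beta)\ell$ to the left of its starting point. The same holds for the right.
\end{property}

\begin{proof}
The arc turns by at most $2\pi$, so its initial piece of length $\beta\ell/(4\pi)$ turns by at most $\beta/2$.
\end{proof}

\begin{property}\label{prop:vertical}
Consider arcs of length at least $1/8$ in the rectangle $[-\delta,\delta]\times[-\delta,1]$. As $\delta\to0$, their tangents tend uniformly to the vertical and their curvatures tend uniformly to zero. If the circles of two such arcs meet, anywhere in the plane, then the angle between these circles also tends uniformly to zero.
\end{property}

\begin{proof}
Each point of the arc is an end of a subarc of length $1/16$. By Property~\ref{prop:side}, once $32\delta<c(\beta)$, every tangent is within $\beta$ of the vertical, and hence the curvature is at most $16\beta$. So the circles converge to the $Y$-axis on the Riemann sphere. The angle at which two circles of the sphere meet is a continuous function of the two circles.
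\end{proof}

\begin{property}\label{prop:thin}
Let $B$ be a closed disk, let $R_1,R_2,\dots$ be open sets with $\area(R_\nu\cap B)\to0$, and let $P_\nu\in\overline{R_\nu}\cap B$. Then the distance from $P_\nu$ to $\partial R_\nu$ tends to zero.
\end{property}

\begin{proof}
The open disk around $P_\nu$ whose radius is this distance lies in $R_\nu$.
\end{proof}

Let $q=15\cdot67$, and fix distinct primes $p_0,\dots,p_{q-1}$ greater than $24$, with indices taken modulo $q$. For one of these primes $p$, a \define{$p$-fork} of size $\eta$ is a pair of arcs of length $\eta$ that leave a common point at an angle of $2\pi j/p$, for some integer $0<j<p$. The acute angle between the two tangent lines is a nonzero multiple of $\pi/p$, so it determines $p$.

\begin{lemma}\label{lem:forks}
For every $\eta>0$ and $\rho>0$ there is an $\varepsilon>0$ with the following property. Let $B$ be a closed disk of radius $\rho$, and let $R$ be an open set with $\area(R\cap B)\le\varepsilon$ whose boundary is covered by twelve circles. Then $\overline R\cap B$ contains a $p$-fork of size $\eta$ for at most $66$ of the primes $p$.
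\end{lemma}

\begin{proof}
Otherwise, take a sequence of counterexamples in a fixed disk $B$ with $\varepsilon\to0$. Pass to a subsequence in which the same $67$ primes occur, their forks converge, and each of the twelve circles converges on the Riemann sphere to a circle or a point. By Property~\ref{prop:thin}, each arc of a limit fork is covered by these twelve limits, so it lies on one of the limit circles. Each fork therefore gives two limit circles that cross at the acute angle of that fork. Two circles make the same acute angle at both of their crossing points, so at most $\binom{12}{2}=66$ angles can occur, a contradiction.
\end{proof}

\subsection{A planar $3$-tree with prescribed angles}

To \define{stack} a vertex in a triangular face is to insert it in the face and join it to the three vertices of the face. The planar $3$-trees are the graphs obtained from a triangle by repeated stacking. For $N\ge1$ and $m\ge4$, we build a planar $3$-tree $H(N,m)$, called a \define{block}, in three steps.

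\begin{enumerate}
\item Start with the outer triangle $v_0v_1v_2$, and stack $v_i$ inside $v_{i-3}v_{i-2}v_{i-1}$ for $3\le i\le 3N+2$. This graph is the \define{tube}. The triangles $C_i=v_{3i}v_{3i+1}v_{3i+2}$, for $0\le i\le N$, are disjoint and nested. The annulus between $C_i$ and $C_{i+1}$ is \define{layer} $i$. It consists of six faces of the tube, which we call \define{cells}.
\item Stack a vertex $z$ in each cell, and a vertex $y$ in each of the three resulting faces. This graph is the \define{skeleton}. Each cell now contains six faces of the form $ayz$, where $a$ is a tube vertex. We call these faces \define{slots}.
\item In each slot $ayz$, let $x_0=y$ and $x_1=z$, and stack $x_j$ inside $ax_{j-2}x_{j-1}$ for $2\le j\le m$. The edges $x_jx_{j+1}$ and $x_jx_{j+2}$ form a \define{ladder}, and $x_jx_{j+1}$ is its $j$th \define{rung}. We write $T_j$ for the closed region bounded by the triangle $ax_jx_{j+1}$, so that $T_0\supset T_1\supset\cdots$.
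\end{enumerate}
The \define{tips} of the block are the face $C_N$ and the last face $x_{m-2}x_{m-1}x_m$ of each ladder. There are $36N+1$ tips.

Assign the prime $p_i$ to the vertices of $C_i$ and to the vertices $y$ and $z$ in layer $i$. For $j\ge2$, assign the prime $p_{\lfloor j/2\rfloor}$ to $x_j$. We fix positive angles between the consecutive edges at each vertex, subject to the following rules, in which $p$ is the prime of that vertex.
\begin{description}
\item[(A1)] At a tube vertex, the angles between skeleton edges are multiples of $2\pi/p$. At any other vertex, all angles are multiples of $2\pi/p$.
\item[(A2)] In a slot $ayz$, the angles from $ay$ to the edges $ax_2,\dots,ax_m$ are multiples of $\frac{\pi}{4pm}$ in the interval $(\frac\pi{4p},\frac\pi{2p}]$.
\item[(A3)] At $x_j$, for $j\ge2$, the angle from $x_ja$ to each other edge lies in $(5\pi/4,7\pi/4)$, when measured in the direction that turns from $x_ja$ into $T_{j-1}$.
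\end{description}
These rules can be satisfied. Rule (A1) concerns at most $24<p$ edges at each vertex, the interval in (A2) contains $m$ admissible values, and the interval in (A3) contains the four multiples of $2\pi/p$ that may be needed.

Let $\theta=\pi/(4\max_i p_i)$. By (A1) and (A2), the tangent \emph{lines} of two edges at a vertex make an angle of at least $\theta$, unless the vertex is a tube vertex and neither edge belongs to the skeleton. By (A3), for $j\ge2$, the interior angles of $T_j$ at both $x_j$ and $x_{j+1}$ lie in $(5\pi/4,7\pi/4)$.

A planar drawing of a block is \define{valid} if it has these angles and has the embedding described above, up to reflection, with $C_0$ as its outer boundary. None of the constants in the next two subsections depends on $N$ or $m$.

\subsection{Thin layers contain a pocket}

Let $F$ be the region bounded by a slot $ayz$ in a two-arc drawing. We call the slot a \define{$\delta$-pocket} if, after a similarity transformation, the following conditions hold.
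\begin{description}
\item[(P1)] A segment $\sigma$ of the line $Y=1$ cuts $F$ into two parts. It joins a point of the arc of $ya$ owned by $y$ to a point of the arc of $za$ owned by $z$.
\item[(P2)] The closure $J$ of the part adjacent to $yz$ lies in $[-\delta,\delta]\times[-\delta,1]$, and the edge $yz$ lies in $[-\delta,\delta]^2$.
\item[(P3)] The arcs owned by $a$ on the edges $ax_2,\dots,ax_m$ are disjoint from $J$.
\end{description}

\begin{lemma}\label{lem:pocket}
For every $0<\delta<1/2$ there is an $L$ with the following property. Suppose that, in a valid drawing of a block, all edges on or between $C_i$ and $C_{i+L}$ have at most two arcs, and $\diam C_{i+L}\ge\frac12\diam C_i$. Then some slot between these triangles is a $\delta$-pocket.
\end{lemma}

\begin{proof}
Suppose that there is a counterexample with $L=\nu q$ for every $\nu\ge1$. Place it in the unit disk with $\diam C_i=1$. Some $q$ consecutive layers then form an open annulus $R_\nu$ of area at most $\pi/\nu$. We keep only these layers, and renumber their triangles $C_0,\dots,C_q$. Each triangle has diameter at least $1/2$.

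The skeleton of these layers is the same finite graph for every $\nu$. An arc in the unit disk is described by its starting point, initial direction, length, and total turning angle, all of which are bounded. So we may pass to a subsequence in which the primes of the vertices are fixed and these parameters converge for every skeleton arc. Call an arc \emph{long} if its limit has positive length, and \emph{short} if its limit is a point. Long arcs converge together with their tangents. Their limits may be full circles.

\medskip\noindent\emph{Crossing the annulus.}
A vertex that owns two long arcs gives a fork whose size is bounded away from zero. The boundary of $R_\nu$ has twelve arcs, so by Lemma~\ref{lem:forks} such vertices have at most $66$ different primes. As $q=15\cdot67$, there is an $h$ such that every skeleton vertex on or between $C_{h-7}$ and $C_{h+7}$ owns at most one long arc.

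The triangle $C_h$ has a long arc. Let $\Gamma$ be the circle containing its limit. Avoiding finitely many points, choose a point $P$ on this limit that is not an endpoint of the limit of any arc, long or short, and such that every limit arc through $P$ lies on $\Gamma$. Take a small segment centered at $P$ and perpendicular to $\Gamma$ that meets the limit arcs only in $P$. For large $\nu$, each arc whose limit contains $P$ crosses this segment exactly once, and the other skeleton arcs miss it. By Property~\ref{prop:thin}, the ends of the segment lie outside $\overline{R_\nu}$.

Fix one such $\nu$, and follow the segment from a crossing with $C_h$ until it first meets $C_{h-7}$ or $C_{h+7}$. List the skeleton edges crossed, in order, including the first and the last. The crossed arcs are distinct and long, so they have distinct owners. Thus the listed edges have at least as many vertices as the list has entries. On the other hand, consecutive entries lie on a common triangular face, so each entry after the first introduces at most one new vertex. It follows that at most one entry fails to introduce a new vertex.

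Our path passes through cells of seven different layers. Split the list just before the exceptional entry, if there is one. One of the two parts, $e_1,\dots,e_t$, contains complete passages through cells of three different layers. In this part each $e_r$ with $r\ge2$ has one new vertex, and shares its other vertex with $e_{r-1}$. Consequently the edges $e_r$ are distinct, and those containing any given vertex are consecutive. They have $t+1$ vertices, of which all but one own one of the $t$ crossed arcs. The remaining vertex touches at most two layers, so we can choose a passage through a cell that it does not touch.

This passage enters its cell $abc$ through one side, say $ab$, and leaves through another, say $ac$. All edges crossed in between contain $a$. They are therefore $ay$, $az$, and $ay'$, where $z$ is the vertex stacked in $abc$, and $y$ and $y'$ are stacked in $abz$ and $acz$. Each of $y$ and $z$ occurs in only one $e_r$, so they own the crossed arcs of $ay$ and $az$. The vertex $a$ owns a crossed arc of some other edge.

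\medskip\noindent\emph{The shape of the slot $ayz$.}
We now let $\nu$ grow again, and write $F_\nu$ for the interior of this slot. We have identified the only long arc of each of $a$, $y$, and $z$, so the other four arcs of $\partial F_\nu$ are short. Thus $y$ and $z$ have a common limit $y^*$, and the limits of their long arcs both run along $\Gamma$ from $y^*$ through $P$ to the limit $a^*$ of $a$. These limits are the same directed arc $\gamma$. This is clear if $a^*\ne y^*$. If $a^*=y^*$, both limits are the full circle $\Gamma$, and opposite directions would make the simple closed curve $\partial F_\nu$ wind twice around the center of $\Gamma$, which is impossible.

By Property~\ref{prop:thin}, all of $\overline{F_\nu}$ lies within distance $o(1)$ of $\gamma$. The arcs owned by $a$ on the edges $ax_j$, for $j\ge2$, lie in $\overline{F_\nu}$. Their initial tangent lines make angles of at least $\theta$ with that of the long arc of $a$, whose limit lies on $\Gamma$. Hence the largest of their lengths tends to zero. Otherwise a subsequence of them would converge to an arc of positive length that lies on $\Gamma$ but is not tangent to it.

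Choose coordinates, the same for all $\nu$, in which $y^*$ is the origin and $\gamma$ starts vertically upward. Choose the unit of length so small that $\gamma$ reaches height $1$ within the strip $|X|<\delta/2$, at a point other than $a^*$, and that the segment $[-\delta,\delta]\times\{1\}$ meets $\Gamma$ only there, transversally. For large $\nu$, this segment has both ends outside $\overline{F_\nu}$ and crosses $\partial F_\nu$ exactly twice, once on each long arc. The part $\sigma$ between the crossings satisfies (P1). The boundary of $J$ lies in $[-\delta,\delta]\times[-\delta,1]$ and the edge $yz$ tends to the origin, which gives (P2). Finally, $a\notin J$, and the arcs in (P3) tend to the point $a^*$, so they do not reach $\sigma$ and cannot enter $J$. The slot is therefore a $\delta$-pocket for large $\nu$, a contradiction.
\end{proof}

\subsection{Ladders shrink in pockets}

\begin{lemma}\label{lem:ladder}
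There are constants $0<\delta<1/2$ and $K$ with the following property. If a slot $F$ of a valid drawing is a $\delta$-pocket, and all edges in it have at most two arcs, then the tip of its ladder has diameter at most $2^{-m/K}\diam F$.
\end{lemma}

\begin{proof}
Let $c=c(\theta/2)<1$ be the constant of Property~\ref{prop:side}. We will choose $K$ depending only on the fixed primes, and then take $\delta$ sufficiently small in terms of $K$ and the primes. We use the coordinates and the notation of (P1)--(P3).

Call $x_j$ \emph{low} if it lies in $J$ at height at most $1/2$. In particular, $x_0$ and $x_1$ are low. An edge inside $F$ can leave $J$ only through $\sigma$. So, by (P1) and (P3), if $x_j$ is low then the arc that it owns on $x_ja$ runs within $J$ from $x_j$ to $\sigma$. We call this piece the \emph{stem} of $x_j$. By Property~\ref{prop:vertical}, stems run upward with $|dX/dY|\le\lambda$, where $\lambda\to0$ as $\delta\to0$.

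Every ladder arc owned by a low vertex therefore starts at an angle of at least $\theta/2$ from the vertical. By Property~\ref{prop:side}, an initial piece of it that stays in $J$ has length at most $2\delta/c$. Such a piece cannot reach $\sigma$, so the whole arc lies in $J$ and has length at most $2\delta/c$. In particular, a ladder edge between two low vertices has length at most $4\delta/c$.

\medskip\noindent\emph{Claim 1. If $x_{j-2}$ and $x_{j-1}$ are low and have height at most $1/4$, then $x_j$ is low.}

\smallskip
The joints of the edges $x_{j-2}x_j$ and $x_{j-1}x_j$ lie in $J$ at height at most $3/8$. If $x_j$ were not low, then both arcs that it owns on these edges would run within $J$ from their joints to height $1/2$. By Property~\ref{prop:vertical}, their circles could meet only at an angle smaller than $\theta$. But they meet at $x_j$ at an angle of at least $\theta$. This proves Claim~1.

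\medskip
Let $s_j$ be the length of rung $j$, and let $I_j$ be its projection to the $X$-axis. Suppose that $j\ge2$ and that $x_j$ and $x_{j+1}$ are low. The circle of a stem meets $\sigma$ only once, by Property~\ref{prop:vertical}. Together with (P3), this shows that $\partial T_j$ meets $\sigma$ exactly at the tops of the two stems. So $J_j=J\cap T_j$ is the closed region bounded by rung $j$, the two stems, and the part of $\sigma$ between them. These regions are nested, and $J_j$ contains every ladder edge between low vertices with indices at least $j$.

\medskip\noindent\emph{Claim 2. Let $2\le j<r\le j+K+1$, and suppose that $x_j,\dots,x_r$ are low. Then the ladder edges among these vertices have total length at most $D_0s_j$, where $D_0=(8K+4)/c$. If $r=j+K+1$, then $s_i\le s_j/2$ for some $j<i\le j+K$.}

\smallskip
For the proof of this claim, enlarge the drawing so that $s_j=1$. Let $S$ be the union of these ladder edges, and let $D$ be its length. A point of $J_j$ at height $h$ above the lowest point of rung $j$ has its $X$-coordinate within $\lambda h$ of $I_j$, because this condition defines a convex set that contains $\partial J_j$. As $S$ is connected, it lies in a vertical strip of width $1+2\lambda D$. It has at most $4K+2$ arcs, so Property~\ref{prop:side} gives
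\[
D\le(4K+2)(1+2\lambda D)/c .
\]
For small $\delta$, we conclude that $D\le D_0$ and $\lambda D<c/8$. In particular, the strip has width at most $2$, and each edge of $S$ has length at most $4/c$. These last two bounds do not depend on $K$.

Now let $r=j+K+1$, and suppose that all rungs of $S$ are longer than $1/2$. Each of them then has an arc longer than $1/4$. Consider the multiples $i$ of $2q$ with $j\le i\le j+K-2q$. Their intervals $I_i$ lie in a common interval of length $2$. For any given $M$, if $K$ is large enough, we can therefore select $M$ of these indices so that the left ends of their intervals differ by at most $c/8$, and likewise the right ends.

We first show that the selected rungs are close together. Let $i$ be the smallest selected index. The two stems of $J_i$ are disjoint, and $J_i$ lies on the right side of its left stem and on the left side of its right stem. Its interior angles at $x_i$ and $x_{i+1}$ are in $(5\pi/4,7\pi/4)$. So rung $i$ leaves the foot of the left stem toward the left, and the foot of the right stem toward the right. By symmetry, assume that the arc at the foot $u$ of the left stem is longer than $1/4$. Then $\min I_i\le X(u)-c/4$ by Property~\ref{prop:side}, and so every selected rung has a point $W$ with
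\[
X(W)\le X(u)-c/8 .
\]
Above the highest point of rung $i$, the region $J_i$ lies between its two stems, and the points of $S\cap J_i$ there satisfy $X\ge X(u)-\lambda D>X(u)-c/8$. Since $W\in S\cap J_i$, it follows that $W$ is no higher than the highest point of rung $i$. It is also no lower than the lowest point of that rung, so it is within distance $2+4/c$ of $u$.

Let $B$ be the disk around $u$ of radius $\rho=3+4(2q+2)/c$. For each selected index $l$, this disk contains the rungs $l,\dots,l+2q$ and the initial pieces of length $1/4$ of their stems. The $M$ open sets
\[
R_l=\operatorname{int}(J_l)\setminus J_{l+2q}
\]
are disjoint, so one of them has $\area(R_l\cap B)\le\pi\rho^2/M$. Its boundary is covered by nine circles: four for each of the two rungs with their stems, and one for $\sigma$. Its closure contains the rungs $l+2,l+4,\dots,l+2q-2$ and their stems. On each of these rungs, an arc longer than $1/4$ and the stem of its owner give a fork of size $1/4$. These forks have $q-1>66$ different primes. Since $\rho$ does not depend on $M$ or $K$, a sufficiently large $M$ contradicts Lemma~\ref{lem:forks}. This choice of $M$ fixes $K$ and proves Claim~2.

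\medskip
We now walk along the ladder, maintaining an index $j\le m-2$ such that $x_j$ and $x_{j+1}$ are low and have height at most $1/8$. By Claim~1 we can start with $j=2$, at height $O(\delta)$. At each step, repeated use of Claim~1 shows that the next $K$ vertices, as far as they exist, are low, with heights at most $1/8+4K\delta/c\le1/4$. If $j+K+2\le m$, we replace $j$ by the index $i$ of Claim~2. Both $x_i$ and $x_{i+1}$ are within distance $D_0s_j$ of $x_j$, and $s_i\le s_j/2$. So the total displacement over all steps is at most $2D_0s_2\le8D_0\delta/c$, and for small $\delta$ the bound on the height is maintained.

When the walk stops, we have $j+2\le m\le j+K+1$, and we have made at least $(m-K-3)/K$ steps. By the first part of Claim~2, the perimeter of the tip is at most
\[
D_0s_j\le D_0\cdot\frac{4\delta}{c}\cdot2^{-(m-K-3)/K}\le\frac12\,2^{-m/K}
\]
for small $\delta$. Since $\diam F\ge1-\delta\ge1/2$, the lemma follows.
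\end{proof}

Applying Lemma~\ref{lem:pocket} with the $\delta$ of Lemma~\ref{lem:ladder} gives the following.

\begin{corollary}\label{cor:dichotomy}
There are constants $K$ and $L$ with the following property. If, in a valid drawing of $H(N,m)$, all edges on or between $C_i$ and $C_{i+L}$ have at most two arcs, then either $\diam C_{i+L}<\frac12\diam C_i$, or some tip has diameter at most $2^{-m/K}\diam C_i$.
\end{corollary}

\subsection{Planar $3$-trees with no small planar $2$-Lombardi drawing}

It remains to replace prescribed angles by perfect angular resolution, and the diameters of curves by distances between vertices.

\begin{lemma}\label{lem:pad}
Let $H$ be a planar $3$-tree in which the angles around each vertex $v$ are prescribed to be positive multiples of $2\pi/d_v$, for an integer $d_v$. Then $H$ is contained in a planar $3$-tree $G$ with $O(\sum_v d_v)$ vertices and maximum degree $O(\max_v d_v)$, such that every planar drawing of $G$ with perfect angular resolution gives $H$ the prescribed angles.
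\end{lemma}

\begin{proof}
In each face $uvw$ of $H$, including the outer one, stack a vertex $o$, and then stack $u'$, $v'$, and $w'$ in $uvo$, $vwo$, and $wuo$. Each corner of $H$ receives three new edges. Stacking a ladder in the face $uou'$, with all its vertices adjacent to $u$, adds any desired number of further edges to the corner at $u$ and none to the other corners of $H$. All new vertices have bounded degree. In this way, give exactly $4t-1$ new edges to each corner whose prescribed angle is $2\pi t/d_u$. Then $u$ has degree $4d_u$, and the corner consists of $4t$ of its equal angles. Since $G$ is $3$-connected, its embedding is unique up to reflection and the choice of the outer face.
\end{proof}

\begin{lemma}\label{lem:invert}
If a connected graph with at most $n$ vertices has a planar $3$-Lombardi drawing of spread $S$, then it has one with the same number of arcs on each edge, in which the vertices are at least one unit apart and the whole drawing has diameter $O(nS)$.
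\end{lemma}

\begin{proof}
Place the drawing in the complex plane with one vertex at $0$ and with all vertex distances in $[1,S]$. It lies on $O(n)$ circles. For $r\le S$, the points of the annulus $2S\le|\zeta|\le3S$ within distance $r$ of any one circle have area $O(rS)$. So some point $o$ of this annulus is at distance $\Omega(S/n)$ from the drawing. The M\"obius transformation $f(\zeta)=16S^2/(\zeta-o)$ preserves arcs, angles, and planarity, and maps the drawing into a disk of radius $O(nS)$. All vertices are within distance $4S$ of $o$, so $|f(u)-f(v)|\ge|u-v|\ge1$ for distinct vertices $u$ and $v$.
\end{proof}

\begin{theorem}\label{thm:lower}
There are constants $\alpha>0$ and $\Delta_0$ such that, whenever $\Delta_0\le\Delta\le\sqrt n$, there is a planar $3$-tree with at most $n$ vertices and maximum degree at most $\Delta$ whose planar $2$-Lombardi drawings, smooth or pointed, all have spread at least $n^{\alpha\Delta/\log\Delta}$. In particular, planar $2$-Lombardi drawings may require spread $2^{\Omega(\sqrt n)}$.
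\end{theorem}

\begin{proof}
Let $m\ge\max(L,4)$ and $\mu=\min(1/K,1/(2L))$. In a valid two-arc drawing of $H(m,m)$, some tip has diameter at most $2^{-\mu m}\diam C_0$. Indeed, apply Corollary~\ref{cor:dichotomy} for $i=0,L,2L,\dots$. Either we find such a tip in a ladder, or the diameter halves $\lfloor m/L\rfloor$ times and $C_m$ is such a tip.

To \emph{insert} a planar $3$-tree in a face, we stack three vertices in that face as in one layer of the tube, and identify the triangle that they form with the outer triangle of the $3$-tree. Let $H_1=H(m,m)$, and obtain $H_{t+1}$ from $H(m,m)$ by inserting a copy of $H_t$ in each tip. Let $H$ be obtained by inserting copies of $H_t$ in two faces of $K_4$. Every block keeps its prescribed angles. A corner of a block receives at most three connecting edges, which we let divide it equally. The vertices of $K_4$ get equal angles.

We can apply Lemma~\ref{lem:pad} to $H$ with $d_v=O(m)$ for tube vertices and $d_v=O(1)$ for all others. Each block contributes $O(m^2)$ to $\sum_v d_v$, and there are $O((36m+1)^{t-1})$ blocks. So, for some constant $\Lambda$, the resulting graph $G$ has at most $(\Lambda m)^{t+1}$ vertices and maximum degree at most $\Lambda m$. Choose
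\[
m=\lfloor\Delta/\Lambda\rfloor,\qquad t=\Bigl\lfloor\frac{\log n}{\log\Delta}\Bigr\rfloor-1\ge\frac{\log n}{3\log\Delta},
\]
so that $G$ has at most $n$ vertices and maximum degree at most $\Delta$.

Take a planar $2$-Lombardi drawing of $G$ with spread $S$, and transform it by Lemma~\ref{lem:invert}. The unbounded face belongs to at most one of the two copies of $H_t$. In the other copy, all blocks are drawn validly. Descending through $t$ blocks, each time into a smallest tip, we reach a triangle of diameter $O(2^{-\mu mt}nS)$. Its vertices are at least one unit apart, so $S=\Omega(2^{\mu mt}/n)$. For a sufficiently large $\Delta_0$ this is the claimed bound.
\end{proof}

These graphs do have planar $2$-Lombardi drawings, by~\cite{polyarc}. The same argument shows that it is not enough to allow a third arc on a few edges.

\begin{corollary}\label{cor:many}
For each fixed $b\ge1$ and all large $n$, there is a planar $3$-tree with at most $n$ vertices such that every planar $3$-Lombardi drawing of it with spread at most $n^b$ has $\Omega(n/\log n)$ edges with three arcs.
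\end{corollary}

\begin{proof}
Let $m=\lceil K(b+3)\log_2n\rceil$. Insert two copies of $H(N,m)$ in $K_4$ and apply Lemma~\ref{lem:pad}, choosing $N=\Theta(n/m)$ so that the result has at most $n$ vertices. After applying Lemma~\ref{lem:invert}, the drawing has diameter at most $n^{b+2}$, and one of the two blocks is drawn validly. Divide its layers into $\lfloor N/L\rfloor$ groups of $L$. Every triangle has diameter at least $1$. So the second alternative of Corollary~\ref{cor:dichotomy} never holds, and the first holds for at most $(b+2)\log_2n$ groups. Each remaining group contains an edge with three arcs, and an edge belongs to at most two groups.
\end{proof}

\section{Smooth Planar $3$-Lombardi Drawings}

In this section, we show that with a third arc quadratic area suffices. Adjacent edges of a grid drawing may make very small angles, but we will see that all edges can nevertheless be bent with the same constant radius.

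\subsection{Bending the edges at one vertex}

Let $\varphi$ and $\psi$ be real numbers such that $t=\psi-\varphi$ lies in $(-\pi,\pi)$. The \define{hook} $(\varphi,\psi)$ starts at the origin in direction $\varphi$, turns by the signed angle $t$ along a circle of radius one, and continues along the tangent ray in direction $\psi$. Its arc stays within distance two of the origin. The line of its ray passes to the right of the origin at signed distance
\[
h(t)=\sgn(t)\,(1-\cos t).
\]

\begin{lemma}\label{lem:hooks}
If $0<\varphi'-\varphi<2\pi$ and $0<\psi'-\psi<2\pi$, then the hooks $(\varphi,\psi)$ and $(\varphi',\psi')$ meet only at the origin.
\end{lemma}

\begin{proof}
Since $|t|<\pi$, the distance from the origin increases strictly along a hook. Fix $r>0$. The point of the hook at distance $r$ has polar angle $\varphi+g(t)$, where $g$ is the continuous odd function given for $t\ge0$ by
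\[
g(t)=\begin{cases}
t-\arcsin\dfrac{1-\cos t}{r}&\text{if }2\sin(t/2)\le r,\\[2mm]
\arcsin(r/2)&\text{otherwise.}
\end{cases}
\]
In the first case $r^2-(1-\cos t)^2\ge\sin^2t$, and so
\[
g'(t)=1-\frac{\sin t}{\sqrt{r^2-(1-\cos t)^2}}\in[0,1].
\]
In the second case $g'(t)=0$. Hence, with $t'=\psi'-\varphi'$, we have $g(t')-g(t)=\kappa(t'-t)$ for some $\kappa\in[0,1]$. The polar angles of the two hooks at distance $r$ thus differ by $(1-\kappa)(\varphi'-\varphi)+\kappa(\psi'-\psi)$, which lies strictly between $0$ and $2\pi$.
\end{proof}

\subsection{Smooth planar $3$-Lombardi drawings in quadratic area}

An \define{angle assignment} for an embedded planar graph prescribes, at each non-isolated vertex, positive angles between consecutive edges that sum to $2\pi$. Call an edge \define{rounded} if it is a smooth curve consisting of an arc of radius one, a line segment, and another arc of radius one, where either arc may be absent.

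\begin{lemma}\label{lem:round}
Suppose we are given a planar straight-line drawing with clearance greater than $8$, and an angle assignment. Then there is a planar drawing with the same vertex positions and embedding that has rounded edges, the assigned angles, and clearance greater than $4$.
\end{lemma}

\begin{proof}
For an edge $e$ of length $|e|$, let $\varepsilon_e=\arcsin(4/|e|)<\pi/6$. We first check that the angle $\omega\in(0,\pi]$ between adjacent edges $e=vu$ and $f=vw$ exceeds $\varepsilon_e+\varepsilon_f$. We may assume that $|e|\le|f|$ and $\omega<\pi/2$. Then the distance from $u$ to $f$ is $|e|\sin\omega>8$. So $\sin\omega>2\sin\varepsilon_e\ge\sin2\varepsilon_e$, and $\omega>2\varepsilon_e\ge\varepsilon_e+\varepsilon_f$.

Next we choose the rotation of each vertex. Let its edges $e_1,\dots,e_d$ have directions $\omega_1<\dots<\omega_d<\omega_1+2\pi$. We have just seen that the intervals $W_i=[\omega_i-\varepsilon_{e_i},\omega_i+\varepsilon_{e_i}]$ are disjoint modulo $2\pi$. Take directions $\varphi_1<\dots<\varphi_d<\varphi_1+2\pi$ that realize the assigned angles. For $i<j$, $\psi_i\in W_i$, and $\psi_j\in W_j$, both $\psi_j-\psi_i$ and $\varphi_j-\varphi_i$ lie in $(0,2\pi)$. It follows that the compact set $\bigcup_i(W_i-\varphi_i)$ has diameter less than $2\pi$. By adding a common constant to all $\varphi_i$, we move this set into $(-\pi,\pi)$. Now, for \emph{every} choice of $\psi_i\in W_i$, the hooks $(\varphi_i,\psi_i)$ at this vertex are defined, and by Lemma~\ref{lem:hooks} they meet only at the vertex.

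We can therefore treat each edge $e=uv$ separately. Let $\tau_u$ and $\tau_v$ be the values of $\omega_i-\varphi_i$ at its two ends. For $|\chi|\le\varepsilon_e$, take the hooks at $u$ and $v$ that turn by $\tau_u+\chi$ and $\tau_v+\chi$. Their rays have opposite directions, and they lie on the same line exactly when
\[
|e|\sin\chi-h(\tau_u+\chi)-h(\tau_v+\chi)=0 .
\]
As $|h|<2$, the left side is negative at $-\varepsilon_e$ and positive at $\varepsilon_e$. Its derivative is at least $|e|\cos\chi-2>0$, so there is a unique solution $\chi$. For this solution the rays overlap in a segment of length at least $|e|\cos\chi-4>0$. This segment and the two arcs form a simple rounded edge, which lies within distance two of the straight edge $e$.

The new drawing thus has clearance greater than $4$, and only adjacent edges $vu$ and $vw$ could cross. Their parts that belong to the hooks at $v$ meet only in $v$. The remaining arc of $vu$ lies within distance two of $u$, so it misses the edge $vw$, and likewise for the remaining arc of $vw$. So the drawing is planar. Finally, the same construction works with any radius in $(0,1]$ and depends continuously on the radius. Letting the radius tend to zero deforms the new drawing into the given one without crossings, so the embeddings agree.
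\end{proof}

After scaling, Lemma~\ref{lem:round} applies to every planar straight-line drawing, which confirms the suggestion in~\cite{polyarc}. To bound the area, we use the following theorem of Schnyder~\cite{schnyder}:
\textit{For an embedded maximal planar graph with $n\ge3$ vertices, one can find in $O(n)$ time a triple $(v_1,v_2,v_3)$ of nonnegative integers with sum $2n-5$ for each vertex $v$, such that for every edge $uv$ and every other vertex $w$ there is an $i$ with $w_i>\max(u_i,v_i)$. Placing each $v$ at $(v_1,v_2)$ gives a planar straight-line drawing with the given embedding.}

\begin{theorem}\label{thm:upper}
Every embedded planar graph with $n\ge3$ vertices, with any angle assignment, has a planar drawing with that embedding and those angles in which
\begin{enumerate}
\item every edge is rounded, and so is smooth, has at most three arcs, and has curvature at most one;
\item the vertices have integer coordinates and the clearance is greater than $4$; and
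\item the whole drawing lies in a $24n\times24n$ square.
\end{enumerate}
It can be computed in $O(n)$ time on a real RAM with square roots and trigonometric functions. In particular, every planar graph has a smooth planar $3$-Lombardi drawing with these properties.
\end{theorem}

\begin{proof}
Add edges to make the graph maximal planar, apply Schnyder's theorem, and delete the added edges. For each edge $uv$ and each other vertex $w$, one of the functions $X$, $Y$, and $-X-Y$ is larger at $w$, by at least one, than at any point of $uv$. So $w$ is at distance at least $1/\sqrt2$ from $uv$. The distance between disjoint segments is attained at an endpoint of one of them, so the clearance is at least $1/\sqrt2$. Scale by $12$, which makes the clearance greater than $8$, and apply Lemma~\ref{lem:round}. The result fits in a square of side $12(2n-5)+4<24n$.

The rotation of a vertex of degree $d$ is found in $O(d)$ time. The middle segment of an edge is a common tangent of two unit circles, with two choices for each circle, so it is found in constant time.
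\end{proof}

The area is optimal up to a constant factor, by the usual nested triangles argument. In any planar drawing of the $n$-vertex tube, $\Omega(n)$ of the triangles $C_i$ are nested. If the clearance is at least one, each of them is at least two units wider and taller than the one inside it. So the area is $\Omega(n^2)$, whatever curves are used for the edges.

\section{Conclusions}

Theorems~\ref{thm:lower} and~\ref{thm:upper} show that three is the smallest $k$ for which all planar graphs have planar $k$-Lombardi drawings of polynomial area, whether or not the drawings must be smooth. With three arcs, the worst-case area at constant clearance is $\Theta(n^2)$, and it can be attained with bounded curvature. We have not determined the exact cost of using only two arcs, and the following problems remain open.
\begin{enumerate}
\item Determine the worst-case spread of planar $2$-Lombardi drawings. Can the bound $2^{\Omega(\sqrt n)}$ be raised to $2^{\Omega(n)}$?
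\item Decide whether planar graphs of each fixed maximum degree have planar $2$-Lombardi drawings of polynomial spread. By Theorem~\ref{thm:lower}, the exponent would have to grow almost linearly with the degree.
\item Close the gap between $\Omega(n/\log n)$ and $O(n)$ for the number of three-arc edges needed for polynomial area.
\end{enumerate}

{\raggedright
\begin{thebibliography}{99}

\bibitem{alam}
M.~J. Alam, M.~A. Bekos, M.~Kaufmann, P.~Kindermann, S.~G. Kobourov, and A.~Wolff.
Smooth orthogonal drawings of planar graphs. arXiv:1312.3538, 2013.

\bibitem{bekos}
M.~A. Bekos, M.~Gronemann, F.~Montecchiani, D.~P\'alv\"olgyi, A.~Symvonis, and L.~Theocharous.
Grid drawings of graphs with constant edge-vertex resolution. \emph{Comput. Geom.} 98, 2021.

\bibitem{cheng}
C.~C. Cheng, C.~A. Duncan, M.~T. Goodrich, and S.~G. Kobourov.
Drawing planar graphs with circular arcs. \emph{Discrete Comput. Geom.} 25(3):405--418, 2001.

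\bibitem{dubins}
L.~E. Dubins.
On curves of minimal length with a constraint on average curvature, and with prescribed initial and terminal positions and tangents. \emph{Amer. J. Math.} 79:497--516, 1957.

\bibitem{polyarc}
C.~A. Duncan, D.~Eppstein, M.~T. Goodrich, S.~G. Kobourov, and M.~L\"offler.
Planar and poly-arc Lombardi drawings. arXiv:1109.0345, 2011. Journal version, with M.~N\"ollenburg, in \emph{J. Comput. Geom.} 9(1):328--355, 2018.

\bibitem{trees}
C.~A. Duncan, D.~Eppstein, M.~T. Goodrich, S.~G. Kobourov, and M.~N\"ollenburg.
Drawing trees with perfect angular resolution and polynomial area. \emph{Discrete Comput. Geom.} 49(2):157--182, 2013.

\bibitem{lombardi}
C.~A. Duncan, D.~Eppstein, M.~T. Goodrich, S.~G. Kobourov, and M.~N\"ollenburg.
Lombardi drawings of graphs. \emph{J. Graph Algorithms Appl.} 16(1):85--108, 2012.

\bibitem{soap}
D.~Eppstein.
A M\"obius-invariant power diagram and its applications to soap bubbles and planar Lombardi drawing. \emph{Discrete Comput. Geom.} 52(3):515--550, 2014.

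\bibitem{bipartite}
D.~Eppstein.
Bipartite and series-parallel graphs without planar Lombardi drawings. arXiv:1906.04401, 2019.

\bibitem{bezier}
D.~Eppstein, M.~T. Goodrich, and A.~M. Illickan.
Drawing planar graphs and 1-planar graphs using cubic B\'ezier curves with bounded curvature. arXiv:2410.12083, 2024.

\bibitem{knots}
P.~Kindermann, S.~Kobourov, M.~L\"offler, M.~N\"ollenburg, A.~Schulz, and B.~Vogtenhuber.
Lombardi drawings of knots and links. arXiv:1708.09819, 2017.

\bibitem{schnyder}
W.~Schnyder.
Embedding planar graphs on the grid. \emph{Proc. 1st ACM-SIAM Symp. Discrete Algorithms}, pp.~138--148, 1990.

\end{thebibliography}
}

\end{document}
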